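\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\title{Three-point functions in AdS$_\mathbf{3}$/CFT$_\mathbf{2}$ at all orders in conformal perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Bosonic string theory on $\text{AdS}_3\times X$ with pure NS-NS flux is conjectured to be dual to the symmetric orbifold of $(\text{linear dilaton})\times X$, deformed by a marginal operator of twist two. The string three-point functions are known exactly, but they have been compared with conformal perturbation theory only up to fourth order, using identities that were checked numerically. In this paper we prove that the two sides agree at genus zero to every order, for all twists allowed by the worldsheet selection rule. To this end we write the $n$-th order term as the integral of a power of a resultant over $\mathbb{CP}^n$, remove the dependence on the twists by linear algebra, and reduce what is left to a Dotsenko--Fateev integral. The result is the residue of the exact worldsheet correlator, including its normalisation.}

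\begin{document}
\maketitle
\flushbottom

\section{Introduction}

String theory on $\mathrm{AdS}_3$ with pure NS-NS flux is one of the few settings in which the AdS/CFT correspondence \cite{Maldacena} can be tested at finite string length. Its worldsheet theory is the $\mathrm{SL}(2,\mathbb{R})_k$ WZW model \cite{MO1,MO3}, and its long strings have the spectrum of a symmetric orbifold with one non-compact direction \cite{SW,EG}. Once the spectrum has been matched, the next question is whether the structure constants agree.

This question was taken up by Dei, Eberhardt and Gaberdiel \cite{DEG}. They showed that the spacetime null vectors at levels one and two are BRST exact, and argued from the resulting BPZ equation that the three-point functions of the untwisted sector agree. The twisted sectors remained open. Both sides of the problem have been sharpened since then. The worldsheet three-point function with arbitrary spectral flow was proposed in \cite{DE3} and derived in \cite{BIK}. On the CFT side, Eberhardt \cite{E} found that the Liouville potential assumed in \cite{EG,DEG} has to be replaced by a marginal operator $\Phi$ of twist two, see also \cite{BGKM}. The conjectured dual of strings on $\mathrm{AdS}_3\times X$ is thus
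\be\label{dual}
\text{Sym}^N\big(\mathbb{R}_Q\times X\big)\quad\text{deformed by}\quad \mu\int \mathrm{d}^2x\,\Phi(x)\ .
\ee
As in Liouville theory, the $n$-th order of perturbation theory in $\mu$ computes the residue of a correlator at a pole in the total dilaton momentum. In \cite{E} these residues were matched with the exact string three-point function for $n\le 4$. The comparison relied on identities for covering maps that were checked numerically for many values of the twists, and a proof to all orders was posed as a problem. Some low orders of the four-point function were matched in \cite{DE4}.

In a parallel development, the \emph{integrands} of conformal perturbation theory were recovered at all orders from free field descriptions of the worldsheet \cite{HS,KSS,KS}. Residues supported on covering maps have also been obtained from the KZ equations \cite{IKT0}. To our knowledge, the integrals have not been evaluated at general order, nor compared with the exact structure constants. Most recently, all spectrally flowed sphere correlators were expressed in terms of unflowed ones \cite{MRS,IKT1,IKT2,MS}; the extraction of the perturbative residues from these formulae is left open in \cite{IKT2}.
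\medskip

In this paper we solve this problem for three-point functions. We shall show that
\begin{quote}
\textit{at every order $n$, and for all twists allowed by the worldsheet selection rule, conformal perturbation theory in \eqref{dual} equals the corresponding residue of the exact string three-point function on the sphere.}
\end{quote}
The precise statement is eq.~\eqref{main}. We also obtain a closed formula for the $n$-th order term, see eq.~\eqref{closed}. The proof takes as its input the published expressions for the worldsheet correlator and for the correlators of the undeformed orbifold.

Two ideas are borrowed from earlier work. Trading the positions of the marginal operators for the moduli of the covering map goes back to \cite{HS,KSS,KS}. The two-element basis for the ramification conditions in Section~\ref{sec:linear} is, for even total twist, the pencil of \cite{IKT1,IKT2}, and is closely related to the Pad\'e approximants of \cite{MRS,MS}. That the polynomials $X_I$ of \cite{DE3} are determinants of these conditions was also observed in \cite{IKT1,IKT2}. What we add is the factorisation \eqref{resfact} of the resultant with its exact constant, the evaluation of the resulting integral, and the comparison with the exact answer.
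\medskip

The paper is organised as follows. Section~\ref{sec:setup} describes the two sides and states the result. In Section~\ref{sec:resultant} we rewrite the $n$-th order term as an integral over $\mathbb{CP}^n$, and in Section~\ref{sec:evaluate} we evaluate it. The worldsheet residues are computed in Section~\ref{sec:residues}, which completes the proof. Section~\ref{sec:conclusions} discusses what remains open. Appendix~\ref{app:integrals} collects the facts about complex integrals that we use, and Appendix~\ref{app:det} derives the determinant formula for the $X_I$, including the relative signs.

\section{The two sides of the duality}\label{sec:setup}

We consider three scalar operators with spins $j_i$, spacetime weights $h_i=\bar h_i$, and spectral flow (or twist) $w_i\geq 1$. They are inserted at $0,1,\infty$, both in spacetime and on the worldsheet. We write
\be
t=k-2\ ,\qquad J=j_1+j_2+j_3\ ,\qquad m_i=h_i-\frac{kw_i}{2}\ ,\qquad |w|=w_1+w_2+w_3\ .
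\ee
Furthermore, $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, and $\mathrm{d}^2z$ is the Euclidean area element. The worldsheet correlator vanishes unless \cite{MO3}
\be\label{selection}
2\max_i w_i\le |w|+1\ ,
\ee
and we assume this from now on.

\subsection{The worldsheet three-point function}

Let $u$ be a triple of non-negative integers with $|u|$ even. We set $P_u=0$ if some $u_i>|u|/2$, and otherwise
\be\label{Pu}
P_u=(-1)^{\frac{\vartheta(\vartheta+1)}{2}}\,H\big(\tfrac{|u|}{2}\big)\prod_{i=1}^3\frac{H\big(\frac{|u|}{2}-u_i\big)}{H(u_i)}\ ,\qquad \vartheta=\frac12\sum_{i=1}^3(-1)^{u_iu_{i+1}}u_i\ .
\ee
Here $H(r)=\prod_{l=0}^{r-1}l!$, and indices are taken modulo $3$. For $I\subset\{1,2,3\}$ with $|w|+|I|$ even we define
\be\label{XI}
X_I(y)=\sum_{\varepsilon\in\{\pm1\}^I}P_{w+\varepsilon}\prod_{i\in I}y_i^{\frac{1-\varepsilon_i}{2}}\ ,
\ee
where $\varepsilon_i=0$ for $i\notin I$. In the conventions of \cite{E}, the three-point function is \cite{DE3,BIK}
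\be\label{string}
C_{\text{ws}}=\pi^{-3}\,\cD\,\cY\ ,\qquad \cY=\int\prod_{i=1}^3\mathrm{d}^2y_i\,|y_i|^{2(j_i-m_i-1)}\,K(y)\ ,
\ee
where
\be
K=\begin{cases}
|X_\emptyset|^{2(J-k)}\prod_{i<l}|X_{il}|^{2(J-2j_i-2j_l)}\ , & |w|\text{ even}\ ,\\[2pt]
|X_{123}|^{k-2J}\prod_{i}|X_i|^{2J-4j_i-k}\ , & |w|\text{ odd}\ .
\end{cases}
\ee
For $|w|$ even, $\cD$ is Teschner's structure constant \cite{Teschner}
\be\label{D}
D(j_1,j_2,j_3)=D_0\,\nu^{1-J}\,G(1-J)\prod_{i=1}^3\frac{G(2j_i-J)}{G(1-2j_i)}\ ,\qquad D_0=-\frac{1}{2\pi^2\gamma(1+\frac1t)}\ ,
\ee
in which $\nu$ is a free parameter. For $|w|$ odd,
\be\label{Dodd}
\cD=\frac{\nu^{\frac k2-2j_1}}{\gamma\big(\frac{2j_1-1}{t}\big)}\,D\big(\tfrac k2-j_1,j_2,j_3\big)\ .
\ee
The function $G$ has no zeros, has poles at $x=a+bt$ and $x=-1-t-a-bt$ with $a,b\in\mathbb{Z}_{\ge0}$, and obeys
\be\label{G}
G(x+1)=\gamma\big(-\tfrac{x+1}{t}\big)G(x)\ ,\qquad G(x-t)=\frac{\gamma(x+1)}{t^{2x+1}}\,G(x)\ ,\qquad G(x)=G(-1-t-x)\ .
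\ee
We normalise it by $G(-1)=1$. A different choice only rescales the constant $\mathcal{A}$ below.

\subsection{Conformal perturbation theory}

The dual operators $\sigma_{w_i,\alpha_i}$ and the marginal operator are characterised by \cite{E}
\be
Q=\frac{t-1}{\sqrt t}\ ,\qquad \alpha_i=\frac{j_i+\frac k2-2}{\sqrt t}\ ,\qquad \Phi=\sigma_{2,\,-\sqrt t/2}\ .
\ee
At order $n$ we label the insertions of $\Phi$ by $i=4,\dots,n+3$, so that $w_i=2$, $h_i=1$ and $\alpha_i=-\sqrt t/2$ for these. Momentum conservation, $\sum_i\alpha_i=Q$, then reads
\be\label{Jn}
J=J_n\equiv 2+\frac{(n-1)\,t}{2}\ .
\ee
At large $N$ the connected correlator of the undeformed theory, without its momentum conserving delta function, is \cite{LM,PRR,DEsym,E}
\be\label{orbifold}
\mathcal{G}_n=N^{-\frac{n+1}{2}}\sum_\Gamma|\Pi|^{-k}\prod_{i=1}^{n+3}w_i^{\frac12-\frac{k(w_i+1)}{2}}\,|a_i|^{\frac{k(w_i-1)}{2}-2h_i}\ {\prod_{i<l}}'\,|z_i-z_l|^{-4\alpha_i\alpha_l}\ .
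\ee
The sum runs over the rational maps $\Gamma$ that send $z_i$ to the insertion point $x_i$ with multiplicity $w_i$, and have no other critical points. We fix $z_i=x_i=0,1,\infty$ for $i=1,2,3$, and a prime on a product means that the index $3$ is omitted. The $a_i$ are defined by
\be
\Gamma(z)\sim x_i+a_i(z-z_i)^{w_i}\quad(i\neq3)\ ,\qquad \Gamma(z)\sim\frac{(-1)^{w_3+1}}{a_3}\,z^{w_3}\quad(z\to\infty)\ ,
\ee
and $\Pi$ is $w_3^{-w_3-1}$ times the product of the residues of $\Gamma$ at its finite poles. By the Riemann--Hurwitz formula, the degree $d$ of $\Gamma$ satisfies
\be\label{RH}
2d=|w|+n-1\ .
\ee
The $n$-th order term is
\be\label{Cn}
\cC_n=\frac{1}{n!}\int\prod_{i=4}^{n+3}\mathrm{d}^2x_i\ \mathcal{G}_n\ .
\ee
Up to a factor that is independent of $n$, the residue of the deformed three-point function at $J=J_n$ is $(-\mu)^n\cC_n$ \cite{E}.

\subsection{The statement}

Like other Coulomb gas integrals, $\cY$ and $\cC_n$ are defined by analytic continuation in their exponents. We therefore treat $t$, $j_i$ and $m_i$ as independent complex parameters, subject to \eqref{Jn} in the case of $\cC_n$. We shall see that each integral converges on a non-empty open set and continues meromorphically, so that this definition is unambiguous.

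\paragraph{Theorem.} \textit{Let the twists $w_i\ge1$ satisfy \eqref{selection}. For every $n\geq0$, $C_{\rm ws}$ has at most a simple pole along $J=J_n$, and}
\be\label{main}
\Res_{J=J_n}C_{\rm ws}=\mathcal{A}\,\prod_{i=1}^3w_i^{\frac32-2j_i}\ (-\mu)^n\,\cC_n
\ee
\textit{as meromorphic functions of the remaining parameters, where}
\be\label{dictionary}
\mu=-\frac{2^{2k-\frac52}\sqrt N\,t\,\nu^{-\frac t2}}{\pi}\ ,\qquad \mathcal{A}=-\frac{\sqrt N\,D_0\,\nu^{\frac t2-1}}{t^2}\ .
\ee
\textit{Both sides vanish if $n+|w|$ is even. If $n+|w|$ is odd and $n\ge3$, then}
\be\label{closed}
\cC_n=\frac{2^{(\frac52-2k)n}}{N^{\frac{n+1}{2}}}\prod_{i=1}^3w_i^{2j_i-\frac32}\ c_n\,\cY\ ,
\ee
\textit{with}
\be\label{cn}
c_n=\pi^{n-3}\prod_{l=1}^{\lfloor\frac{n-3}{2}\rfloor}\gamma(-lt)\ \prod_{i=1}^3\prod_{l=1}^{\lfloor\frac{n-2}{2}\rfloor}\gamma(2j_i-1-lt)\ .
\ee
\smallskip

The constant $\mathcal{A}$ is absorbed in the normalisation of the sphere path integral, and the factors $w_i^{3/2-2j_i}$ in that of the vertex operators. Such a dictionary is already fixed by the low orders computed in \cite{E}, so nothing can be adjusted at the higher ones. The sign of $\mu$ is a convention, since it is reversed by $\sigma_w\to(-1)^{w+1}\sigma_w$.

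The identity may be restricted to the mass shell. Indeed, both sides are singular only on countably many hyperplanes in $(t,j,m)$. At fixed $t$ the on-shell $m_i$ is quadratic in $j_i$, and on the plane $J=J_n$ the three $j_i^2$ are linearly independent modulo affine functions. The mass shell can therefore lie in a polar hyperplane for at most countably many $k$. Dressing the operators with scalar primaries of $X$ only shifts the $m_i$, and multiplies both sides by the same structure constant of $X$.

\section{The perturbation integral is the integral of a resultant}\label{sec:resultant}

If $n+|w|$ is even, then $\cC_n=0$ by \eqref{RH}. In this section and the next we take $n+|w|$ to be odd.

Let $\cS_d$ be the space of polynomials of degree at most $d$, with $\cS_{-1}=0$. All determinants and measures refer to the monomial bases. For $p\in\cS_s$ we denote the coefficient of $z^s$ by $p(\infty)$. The resultant $\cR(p,q)$ of $p\in\cS_{s_1}$ and $q\in\cS_{s_2}$ is the determinant of the Sylvester map
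\be
\cS_{s_1-1}\oplus\cS_{s_2-1}\to\cS_{s_1+s_2-1}\ ,\qquad(\tilde p,\tilde q)\mapsto\tilde p\,q-\tilde q\,p\ .
\ee

\subsection{The covering factor}

Write $\Gamma=f/g$ with $f,g\in\cS_d$. Then $f$ has degree $d$, $g$ has degree $d-w_3$, and the Wronskian is
\be\label{W}
W=g\,\partial f-f\,\partial g=C\,{\prod_i}'(z-z_i)^{w_i-1}\ .
\ee
Take $g$ monic for the moment. Then $C=w_3f(\infty)$, and $\partial\Gamma=W/g^2$ gives
\be\label{ai}
|a_3|=\frac{w_3}{|C|}\ ,\qquad w_i|a_i|=\frac{|C|}{|g(z_i)|^2}\,{\prod_{l\neq i}}'|z_i-z_l|^{w_l-1}\quad(i\neq3)\ .
\ee
Since $W$ has degree $2d-w_3-1$, it follows that
\be
\prod_{i=1}^{n+3}\big(w_i|a_i|\big)^{\frac{w_i-1}{2}}=w_3^{w_3-1}|C|^{d-w_3}\,{\prod_i}'|g(z_i)|^{1-w_i}\,{\prod_{i<l}}'|z_i-z_l|^{(w_i-1)(w_l-1)}\ .
\ee
The residue of $\Gamma$ at a zero $\lambda$ of $g$ is $-f(\lambda)^2/W(\lambda)$. Moreover,
\be
|\cR(f,g)|=|f(\infty)|^{w_3}\prod_\lambda|f(\lambda)|\ ,\qquad\prod_\lambda|W(\lambda)|=|C|^{d-w_3}\,{\prod_i}'|g(z_i)|^{w_i-1}\ ,
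\ee
and hence
\be
|\Pi|=w_3^{w_3-1}\,|\cR(f,g)|^2\,|C|^{-d-w_3}\,{\prod_i}'|g(z_i)|^{1-w_i}\ .
\ee
The factors $g(z_i)$ thus cancel in \eqref{orbifold}, and we are left with
\be\label{orbifold2}
\mathcal{G}_n=N^{-\frac{n+1}{2}}\sum_\Gamma\left|\frac{C^d}{\cR(f,g)}\right|^{2k}\prod_{i=1}^{n+3}w_i^{\frac12-kw_i}|a_i|^{-2h_i}\ {\prod_{i<l}}'|z_i-z_l|^{k(w_i-1)(w_l-1)-4\alpha_i\alpha_l}\ .
\ee
This is invariant under a common rescaling of $f$ and $g$, so $g$ need no longer be monic.

\subsection{The linear space of covering maps}\label{sec:linear}

The points $x_4,\dots,x_{n+3}$ are integrated over, so only the conditions at $0$, $1$ and $\infty$ constrain $\Gamma$. These conditions are linear in $(f,g)$. We introduce the local coordinates $\zeta_1=z$, $\zeta_2=z-1$, $\zeta_3=-1/z$, and set
\be
(f_1,g_1)=(f,g)\ ,\qquad(f_2,g_2)=(f-g,g)\ ,\qquad(f_3,g_3)=z^{-d}(-g,f)\ .
\ee
For any $d$, let $\mathsf{J}:\cS_d^2\to\mathbb{C}^{|w|}$ record the first $w_i$ Taylor coefficients of $f_i$ in $\zeta_i$, for $i=1,2,3$. Let $V_d$ be its kernel. We also define the linear forms
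\be
A_i=\text{coefficient of $\zeta_i^{w_i}$ in $f_i$}\ ,\qquad B_i=g_i\big|_{\zeta_i=0}\ .
\ee
A covering map corresponds to a point of $\mathbb{P}(V_d)$, and $a_i=A_i/B_i$. In Appendix~\ref{app:det} we show that
\be\label{XIdet}
X_I(y)=\pm\det\big(\mathsf{J},\,(A_i-y_iB_i)_{i\in I}\big)\qquad\text{on }\cS_d^2\ ,\quad 2d+2=|w|+|I|\ .
\ee

\paragraph{A basis.} The conditions $f_i=\mathcal{O}(\zeta_i^{w_i})$ define a rank two subsheaf of $\mathcal{O}\oplus\mathcal{O}$ of degree $-|w|$. By the Birkhoff--Grothendieck theorem it is isomorphic to $\mathcal{O}(-d_1)\oplus\mathcal{O}(-d_2)$, with $d_1\le d_2$ and $d_1+d_2=|w|$. Thus there are $E_1\in V_{d_1}$ and $E_2\in V_{d_2}$ such that every element of $V_d$ is uniquely of the form
\be\label{pq}
(f,g)=p\,E_1+q\,E_2\ ,\qquad p\in\cS_{s_1}\ ,\quad q\in\cS_{s_2}\ ,\qquad s_a=d-d_a\ .
\ee
The determinant of $E_1$ and $E_2$ is a non-zero element of $\cS_{|w|}$ that vanishes to order $w_i$ at each of the three points. We can therefore normalise
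\be\label{omega}
\det(E_1,E_2)=\omega(z)\equiv z^{w_1}(z-1)^{w_2}\ .
\ee
On $V_d$, the forms $A_i$ and $B_i$ depend only on the vector $v_i=(p(z_i),q(z_i))$. Taking the coefficient of $\zeta_i^{w_i}$ in \eqref{omega} shows that
\be\label{unimod}
v_i\mapsto(A_i,B_i)\quad\text{is a linear map of determinant $\pm1$, independent of $d$.}
\ee

The selection rule fixes $d_1$. If $|w|$ is even, then $P_w\neq0$. If $|w|$ is odd, then $P_u\neq0$ for the triple $u$ obtained by lowering the largest $w_i$ by one. By Appendix~\ref{app:det}, these numbers are, up to sign, determinants of (all, or all but one of) the conditions $\mathsf{J}=0$ in degree $\lfloor|w|/2\rfloor-1$. So there is no solution in that degree, and $d_1=\lfloor|w|/2\rfloor$. For the degree \eqref{RH} this means
\be\label{s12}
s_1=\Big\lfloor\frac n2\Big\rfloor\ ,\qquad s_2=\Big\lfloor\frac{n-1}{2}\Big\rfloor\ ,\qquad\mathbb{P}(V_d)=\mathbb{CP}^n\ .
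\ee

\paragraph{A constant.} We claim that there is a number $\tau>0$, \emph{independent of $d$}, such that
\be\label{tau}
\big|\det(\mathsf{J},\Lambda)\big|=\tau\,\big|\det\big(\Lambda|_{V_d}\big)\big|\qquad\text{for all }d\ge d_2-1\ .
\ee
Here $\Lambda$ is any collection of $s_1+s_2+2$ linear forms on $\cS_d^2$, and the coordinates on $V_d$ are the coefficients of $p$ and $q$.

For such $d$ we have $\dim V_d=2d+2-|w|$. Hence $\mathsf{J}$ is onto, and \eqref{tau} holds with some $\tau_d>0$. To compare $\tau_d$ with $\tau_{d-1}$, we use the point $z_0=\mathrm{e}^{\mathrm{i}\pi/3}$, for which $|z_0|=|z_0-1|=1$. Take the last two forms in $\Lambda$ to be $f(z_0)$ and $g(z_0)$. Their common kernel is $(z-z_0)\,\cS_{d-1}^2$. Multiplication by $z-z_0$ acts on the Taylor coefficients by triangular matrices whose diagonal entries have modulus one. Thus the left-hand side of \eqref{tau} reduces to the same expression in degree $d-1$. On $V_d$, the map from $(p(z_0),q(z_0))$ to $(f(z_0),g(z_0))$ has determinant $\omega(z_0)$, which also has modulus one. The determinant on the right-hand side therefore reduces in the same way, and $\tau_d=\tau_{d-1}$.

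\paragraph{The resultant.} The key identity is
\be\label{resfact}
|\cR(f,g)|=\tau\,|\cR(p,q)|\prod_{i=1}^3|B_i|^{w_i}\qquad\text{for }(f,g)\in V_d\ ,\quad d\ge d_2\ .
\ee
To prove it, let $\Sigma:\cS_{d-1}^2\to\cS_{2d-1}$ be the Sylvester map of $(f,g)$. Let $\mathsf{j}:\cS_{2d-1}\to\mathbb{C}^{|w|}$ record the first $w_i$ Taylor coefficients at the three points, so that $\ker\mathsf{j}=\omega\,\cS_{s_1+s_2-1}$. Choose forms $\Lambda$ on $\cS_{2d-1}$ that return the coefficients of $\psi$ when applied to $\omega\psi$. Then $|\det(\mathsf{j},\Lambda)|=1$. Indeed, the rows at $0$ and $\infty$ read off the lowest $w_1$ and the highest $w_3$ coefficients, and on their kernel the rows at $1$ are unitriangular in the basis $z^{w_1}(z-1)^l$. Hence
\be
|\cR(f,g)|=|\det(\mathsf{j}\Sigma,\Lambda\Sigma)|\ .
\ee
Near the $i$-th point, $\Sigma(\tilde f,\tilde g)$ is $\tilde f_ig_i-\tilde g_if_i\equiv\tilde f_ig_i$ modulo $\zeta_i^{w_i}$. So $\mathsf{j}\Sigma$ is $\mathsf{J}$ followed by a triangular matrix of determinant $\prod_iB_i^{w_i}$. On $V_{d-1}$, eq.~\eqref{omega} gives
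\be\label{wedge}
\Sigma(\tilde pE_1+\tilde qE_2)=\omega\,(\tilde p\,q-\tilde q\,p)\ ,
\ee
so $\Lambda\Sigma$ restricts to the Sylvester map of $(p,q)$. Now \eqref{tau} in degree $d-1$ yields \eqref{resfact}.

\subsection{Changing variables}

Let $n\ge1$, so that $s_1,s_2\ge0$. By \eqref{resfact}, the dense open subset of $\mathbb{CP}^n$ on which $\cR(p,q)\prod_iA_iB_i\neq0$ parametrises the maps of degree $d$ with the required behaviour at $0,1,\infty$. Only finitely many such maps share a given set of critical values. Outside a subset of lower dimension, the $n$ remaining critical values are therefore distinct and different from $0,1,\infty$. The sum over $\Gamma$, the integral over the $x_i$ and the factor $1/n!$ thus combine into a single integral over $\mathbb{CP}^n$.

We compute the Jacobian in the chart $q(\infty)=1$, and denote the Lebesgue measure on the other coefficients by $\mathrm{d}\Omega$. Since $z_i$ is a critical point for $i\ge4$, eq.~\eqref{wedge} implies
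\be
\delta x_i=(\delta\Gamma)(z_i)=\frac{\omega(z_i)}{g(z_i)^2}\,\big(q\,\delta p-p\,\delta q\big)(z_i)\ .
\ee
The polynomial $q\,\delta p-p\,\delta q$ lies in $\cS_{n-1}$, and its top coefficient is $\delta p(\infty)$. For $\delta p(\infty)=0$ it is given by the Sylvester map. Evaluating it at the $n$ points $z_i$ produces their Vandermonde determinant $\Delta$. Thus
\be
\prod_{i\ge4}\mathrm{d}^2x_i=|\cR(p,q)|^2\,|\Delta|^2\prod_{i\ge4}\left|\frac{\omega(z_i)}{g(z_i)^2}\right|^2\mathrm{d}\Omega\ ,
\ee
and together with \eqref{ai} we obtain
\be\label{jac}
\prod_{i\ge4}\frac{\mathrm{d}^2x_i}{|a_i|^2}=2^{2n}\,|C|^{-2n}\,|\cR(p,q)|^2\,|\Delta|^{-2}\prod_{i\ge4}|z_i(z_i-1)|^2\ \mathrm{d}\Omega\ .
\ee

Now we collect the factors in \eqref{orbifold2} and \eqref{jac}. The exponent of $|\Delta|$ is $k-t-2=0$. For $i=1,2$ and $l\ge4$, the exponent of $|z_i-z_l|$ is
\be
k(w_i-1)+(2j_i+k-4)+2=2\chi_i\ ,\qquad\chi_i\equiv j_i+\frac{kw_i}{2}-1\ .
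\ee
The exponent of $|C|$ is $2(kd-n)$, which equals $2(\chi_1+\chi_2+\chi_3)$ by \eqref{Jn} and \eqref{RH}. On the other hand, the leading terms of \eqref{W} at the three points give
\be
|C|\prod_{l\ge4}|z_i-z_l|=w_i|A_iB_i|\quad(i=1,2)\ ,\qquad|C|=w_3|A_3B_3|\ .
\ee
These factors therefore combine into $\prod_{i=1}^3(w_i|A_iB_i|)^{2\chi_i}$, and the critical points disappear from the integrand. Using \eqref{resfact} and $a_i=A_i/B_i$, we arrive at
\be\label{CI}
\cC_n=\frac{2^{(\frac52-2k)n}}{N^{\frac{n+1}{2}}}\prod_{i=1}^3w_i^{2j_i-\frac32}\ I_n\ ,\qquad I_n=\tau^{-2k}\int_{\mathbb{CP}^n}\mathrm{d}\Omega\ |\cR(p,q)|^{2-2k}\prod_{i=1}^3\varphi_i(v_i)\ ,
\ee
where
\be\label{phi}
\varphi_i(v)=|A_i(v)|^{2(j_i-1-m_i)}\,|B_i(v)|^{2(j_i-1+m_i)}\ .
\ee
Under $(p,q)\to\lambda(p,q)$ the integrand scales as $|\lambda|^{-2(n+1)}$, by \eqref{Jn}. The integral is thus independent of which coefficient is set to one.

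\paragraph{Order zero.} For $n=0$ we have $d=d_1$ and $(f,g)=E_1$. If \eqref{selection} is saturated, the largest twist exceeds $d$. There is then no covering map, and we set $I_0=0$. Otherwise there is exactly one, see Appendix~\ref{app:det}. We repeat the proof of \eqref{resfact} with the last Taylor coefficient at $z=0$ omitted, so that $\mathsf{J}$ and $\mathsf{j}$ become square. This gives
\be
|\cR(f,g)|=|P_{(w_1-1,w_2,w_3)}|\,|B_1|^{-1}\prod_{i=1}^3|B_i|^{w_i}=\tau\prod_{i=1}^3|B_i|^{w_i}\ .
\ee
In the second step we used \eqref{XIdet} and \eqref{tau} for the coefficient of $y_1$ in $X_1$. The first equation in \eqref{CI} therefore also holds for $n=0$, with
\be\label{I0}
I_0=\tau^{-2k}\prod_{i=1}^3\varphi_i(1,0)\ .
\ee

\paragraph{An example.} For $w=(1,1,2)$ and $n=1$ the maps are $\Gamma=cz^2+(1-c)z$, with $z_4=\frac{c-1}{2c}$ and $x_4=-\frac{(1-c)^2}{4c}$. Inserting this directly into \eqref{orbifold} gives
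\be
\cC_1=\frac{2^{1+2j_3-2k}}{N}\int\mathrm{d}^2c\ |1-c|^{2(j_1-1-m_1)}\,|1+c|^{2(j_2-1-m_2)}\,|c|^{2(j_3-1+m_3)}\ ,
\ee
in agreement with \eqref{CI}, since $\tau=|P_{(1,1,2)}|=1$.

\section{Evaluating the integral}\label{sec:evaluate}

\subsection{Removing the twists}

In \eqref{CI} the twists enter $I_n$ only through $\tau$ and the functions $\varphi_i$. By the homogeneity of $\varphi_i$,
\be\label{Irho}
I_n=\tau^{-2k}\int\prod_{i=1}^3\mathrm{d}^2Y_i\,\varphi_i(Y_i,1)\ \rho_n(Y)\ ,
\ee
where the density
\be\label{rho}
\rho_n(Y)=\int_{\mathbb{CP}^n}\mathrm{d}\Omega\ |\cR(p,q)|^{2-2k}\prod_{i=1}^3|q(z_i)|^{4j_i-4}\,\delta^2\Big(Y_i-\frac{p(z_i)}{q(z_i)}\Big)
\ee
depends neither on the $w_i$ nor on the $m_i$.

The worldsheet integral can be brought into the same form. We substitute $y_i=A_i(Y_i,1)/B_i(Y_i,1)$, and write $\beta_i=|B_i(Y_i,1)|$. By \eqref{unimod},
\be
\mathrm{d}^2y_i=\beta_i^{-4}\,\mathrm{d}^2Y_i\ ,\qquad A_i-y_iB_i=\pm\frac{p(z_i)-Y_i\,q(z_i)}{B_i(Y_i,1)}\quad\text{on }V_d\ .
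\ee
We now evaluate \eqref{XIdet} by means of \eqref{tau}. For $|I|=0,1,2,3$ the degrees $(s_1,s_2)$ are $(-1,-1)$, $(0,-1)$, $(0,0)$ and $(1,0)$, respectively. With $Y_{il}=Y_i-Y_l$ and $U=Y_2-Y_1-Y_3$ we find
\be\label{XY}
|X_\emptyset|=\tau\ ,\qquad|X_i|=\frac{\tau}{\beta_i}\ ,\qquad|X_{il}|=\frac{\tau\,|Y_{il}|}{\beta_i\beta_l}\ ,\qquad|X_{123}|=\frac{\tau\,|U|}{\beta_1\beta_2\beta_3}\ .
\ee
For either parity this gives $K=\tau^{-2k}\kappa(Y)\prod_i\beta_i^{4j_i}$, and hence
\be\label{Ykappa}
\cY=\tau^{-2k}\int\prod_{i=1}^3\mathrm{d}^2Y_i\,\varphi_i(Y_i,1)\ \kappa(Y)\ ,\qquad
\kappa=\begin{cases}\prod_{i<l}|Y_{il}|^{2(J-2j_i-2j_l)}\ ,&|w|\text{ even}\ ,\\[2pt]|U|^{k-2J}\ ,&|w|\text{ odd}\ .\end{cases}
\ee
It remains to compute $\rho_n$. For $n=1$ the ratio $p/q$ is a constant, and for $n=2$ it is a linear function. Therefore
\be\label{rho12}
\rho_1=\delta^2(Y_{12})\,\delta^2(Y_{13})\ ,\qquad\rho_2=\delta^2(U)\ .
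\ee
We shall now show that
\be\label{rhokappa}
\rho_n=c_n\,\kappa\qquad\text{for }n\ge3\ ,
\ee
with $c_n$ as in \eqref{cn}. We take the parameters real, with $t<0$ small and $j_i$ close to $\frac23$. All integrands are then positive, and all integrals in the rest of this section converge.

\subsection{Even orders}

Let $n=2r+2$ with $r\ge1$, so that $(s_1,s_2)=(r+1,r)$. We take $q$ monic and expand in partial fractions,
\be
\frac{p(z)}{q(z)}=b_0+Y_3\,z+\sum_{a=1}^r\frac{\lambda_a(1-\lambda_a)\,b_a}{z-\lambda_a}\ ,\qquad\text{so that}\qquad U=\sum_{a=1}^rb_a\ .
\ee
Let $\Delta(\lambda)$ be the Vandermonde determinant of the roots. The map from the roots to $q$ is $r!$-to-one, with holomorphic Jacobian $\pm\Delta(\lambda)$. At fixed $q$, the map from $b_0$, $Y_3$ and the residues to $p$ has the same Jacobian. Together with $|\cR|=\prod_a|p(\lambda_a)|$, this gives
\begin{align}
\mathrm{d}\Omega&=\frac{|\Delta(\lambda)|^4}{r!}\,\mathrm{d}^2b_0\,\mathrm{d}^2Y_3\prod_{a=1}^r|\lambda_a(1-\lambda_a)|^2\,\mathrm{d}^2\lambda_a\,\mathrm{d}^2b_a\ ,\\
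|\cR(p,q)|&=|\Delta(\lambda)|^2\prod_{a=1}^r|\lambda_a(1-\lambda_a)\,b_a|\ .
\end{align}
The integral over $b_0$ removes the delta function for $Y_1$, and the rest factorises,
\begin{multline}
\rho_{2r+2}=\frac{1}{r!}\int|\Delta(\lambda)|^{-4t}\prod_{a=1}^r\mathrm{d}^2\lambda_a\,|\lambda_a|^{4j_1-4-2t}\,|1-\lambda_a|^{4j_2-4-2t}\\
\times\int\delta^2\Big(U-\sum_ab_a\Big)\prod_{a=1}^r\mathrm{d}^2b_a\,|b_a|^{-2-2t}\ .
\end{multline}
The first factor is the Dotsenko--Fateev integral \eqref{DF} with $\theta=-t$ and $\sigma_i=2j_i-1-t$. The constraint on the $\sigma_i$ in \eqref{DF} is precisely $J=J_{2r+2}$. By \eqref{dirichlet}, the second factor is
\be
\pi^{r-1}\,\frac{\gamma(-t)^r}{\gamma(-rt)}\,|U|^{-2-2rt}\ .
\ee
Since $-2-2rt=k-2J_{2r+2}$, we obtain \eqref{rhokappa} with
\be\label{ceven}
c_{2r+2}=\pi^{2r-1}\prod_{l=1}^{r-1}\gamma(-lt)\prod_{i=1}^3\prod_{l=1}^r\gamma(2j_i-1-lt)\ .
\ee

\subsection{Odd orders}

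Let $n=2r+3$ with $r\ge0$, so that $s_1=s_2=r+1$. The group $\mathrm{SL}(2,\mathbb{C})$ acts linearly on the pair $(p,q)$, and preserves both the measure and the resultant. Hence $\rho_n$ transforms like a three-point function of weights $j_i$ under M\"obius transformations of the $Y_i$. The locus in $\mathbb{CP}^n$ where two of the $Y_i$ coincide has measure zero, so there are no contact terms. Thus $\rho_n=c_n\kappa$ for some constant $c_n$.

The constant is the value of $|Y_3|^{4j_3}\rho_n$ at $Y=(0,1,\infty)$. In the coordinate $1/Y_3$, this amounts to replacing the $i=3$ factor in \eqref{rho} by
\be
|p(\infty)|^{4j_3-4}\,\delta^2\Big(\frac{q(\infty)}{p(\infty)}\Big)=|p(\infty)|^{4j_3-2}\,\delta^2\big(q(\infty)\big)\ .
\ee
The delta function puts $q$ into $\cS_r$. The resultant then becomes $\pm p(\infty)$ times the resultant for the degrees $(r+1,r)$, so the total power of $|p(\infty)|$ is $4j_3-2k=4(j_3-\frac t2)-4$. What is left is an integral of the previous order,
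\be
c_{2r+3}=\int\mathrm{d}^2Y\ |Y|^{4j_3-2k}\ \rho_{2r+2}(0,1,Y)\Big|_{j_3\to j_3-\frac t2}\ .
\ee
For $r=0$, eq.~\eqref{rho12} gives $c_3=1$. For $r\ge1$ we use \eqref{dirichlet} and \eqref{ceven}, and find
\begin{align}
c_{2r+3}&=c_{2r+2}\big(j_1,j_2,j_3-\tfrac t2\big)\ \frac{\pi\,\gamma(2j_3-1-t)\,\gamma(-rt)}{\gamma\big(2j_3-1-(r+1)t\big)}\nonumber\\
&=\pi^{2r}\prod_{l=1}^{r}\gamma(-lt)\prod_{i=1}^3\prod_{l=1}^r\gamma(2j_i-1-lt)\ .
\end{align}
This proves \eqref{rhokappa}.

\section{The residues of the worldsheet correlator}\label{sec:residues}

In view of \eqref{CI} and \eqref{dictionary}, for $n+|w|$ odd the claim \eqref{main} is equivalent to
\be\label{goal}
\Res_{J=J_n}\big(\cD\,\cY\big)=-D_0\,\nu^{1-J_n}\,t^{n-2}\,\pi^{3-n}\,I_n\ .
\ee
The pole will come from $\cD$ for $n\ge3$, and from $\cY$ for $n\le2$.

\subsection{Convergence}\label{sec:convergence}

All the hyperplanes $J=J_n$ pass through $t=0$, $j_i=\frac23$. We study $\cY$ near this point, for suitably chosen $m_i$, using the index $\iota$ defined in Appendix~\ref{app:integrals}. The function $\varphi_i(Y,1)$ is singular at the two distinct points where $A_i$ or $B_i$ vanishes. We call these the special points of $Y_i$; their exponents are close to $-\frac13\mp m_i$.

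\paragraph{Even $|w|$.} The integrand of \eqref{Ykappa} is a density on $(\mathbb{CP}^1)^3$, and the exponents of the $Y_{il}$ are close to $-\frac23$. The diagonal $Y_1=Y_2=Y_3$ has index $2-J=J_1-J$. For small $m_i$, every edge that involves at most two of the $Y_i$ has positive index. A triple collision at a point that is special for $l$ of the variables has index close to $1-\frac l3$. For $l=3$ the index is exactly $\sum_i\mp m_i$.

By \eqref{XIdet} and \eqref{tau}, a point that is special for both $Y_1$ and $Y_2$ corresponds to a vanishing coefficient of $X_{12}$. There is at most one such coefficient, see Appendix~\ref{app:det}. We can therefore choose small $m_i$ for which this last index is positive as well.

\paragraph{Odd $|w|$.} We compactify to $\mathbb{CP}^3$. The plane $U=0$ has index $1+\frac k2-J=J_2-J$.

Suppose first that \eqref{selection} is not saturated. Both coefficients of each $X_i$ are then non-zero, so all special points are finite. The plane at infinity has index $3-\frac k2-J=J_0-J$, and meets $U=0$ transversally. For $m_i=0$ the other indices are close to the following values:
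\begin{itemize}
\item $\frac23$ for a special plane;
\item $\frac13$ for a line at infinity that lies on two parallel special planes;
\item $\frac23$ for a point where two such lines meet;
\item $\frac13$ for a point where such a line meets $U=0$;
\item $1$ for a finite point, if there is one, that lies on $U=0$ and on three special planes.
\end{itemize}

Suppose next that \eqref{selection} is saturated, say $w_3=w_1+w_2+1$. Each $X_i$ is then a monomial, and the only finite special points are the zeros of $A_1$, $A_2$ and $B_3$. The five planes are in general position, because the coefficient of $X_{123}$ with $\varepsilon=(+,+,-)$ is non-zero. We choose the $m_i$ so that the three special planes have exponent close to $-\frac34$. The index of the plane at infinity is then close to $\frac14$.
\medskip

Near the chosen point, $\cY$ thus has at most simple poles, located at $J=J_1$ for $|w|$ even, and at $J=J_0$ and $J=J_2$ for $|w|$ odd. The pole at $J_0$ is absent if \eqref{selection} is saturated. No other hyperplane $J=J_n$ is polar. For $n\ge3$ and small $t<0$ we have $J_n<J_2<J_1<J_0$, so that $\cY$ converges at $J=J_n$. By \eqref{Irho}, \eqref{rhokappa} and Tonelli's theorem, $I_n$ converges there too, and
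\be\label{IcY}
I_n=c_n\,\cY\qquad(n\ge3)\ .
\ee
This identity extends to all parameters by analytic continuation, and proves \eqref{closed}.

\subsection[The orders \texorpdfstring{$n\ge3$}{n>=3}]{The orders $\boldsymbol{n\ge3}$}

We first bring $\cD$ into a symmetric form. Let $\eta=0$ for $|w|$ even and $\eta=1$ for $|w|$ odd. Then
\be\label{Dsym}
\cD=D_0\,\nu^{1-J}\,G\big(1+\tfrac{\eta t}{2}-J\big)\prod_{i=1}^3\frac{G\big(2j_i-J-\frac{\eta t}{2}\big)}{G(2j_i-2-t)}\ .
\ee
For $\eta=0$ this follows from the reflection property in \eqref{G}. For $\eta=1$ one uses in addition $G(2j_1-1-t)=G(2j_1-2-t)/\gamma(\frac{2j_1-1}{t})$, which cancels the $\gamma$-function in \eqref{Dodd}.

If $n+|w|$ is even, the argument of the first $G$ at $J=J_n$ is $-1$ plus a half-odd multiple of $t$. For generic $t$ this is not a pole. Since $\cY$ has no pole there either, both sides of \eqref{main} vanish.

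Now let $n+|w|$ be odd and $J=J_n+\epsilon$. With $s_1$ and $s_2$ as in \eqref{s12} we have $s_1-s_2=\eta$, and
\be\label{Deps}
\cD=D_0\,\nu^{1-J}\,G(-1-s_2t-\epsilon)\prod_{i=1}^3\frac{G(2j_i-2-s_1t-\epsilon)}{G(2j_i-2-t)}\ .
\ee
For $n\ge3$ both $s_1$ and $s_2$ are positive. We iterate the second relation in \eqref{G}, using $\gamma(-\epsilon)\sim-1/\epsilon$ and $4J_n-9=-1+2(s_1+s_2)t$. This gives
\begin{align}
\Res_{\epsilon=0}G(-1-s_2t-\epsilon)&=-\,t^{\,s_2+s_2(s_2-1)t}\prod_{l=1}^{s_2-1}\gamma(-lt)\ ,\\
\prod_{i=1}^3\frac{G(2j_i-2-s_1t)}{G(2j_i-2-t)}&=t^{\,(s_1-1)(1+(s_1-2s_2)t)}\prod_{i=1}^3\prod_{l=1}^{s_1-1}\gamma(2j_i-1-lt)\ .
\end{align}
The exponents of $t$ add up to $s_1+s_2-1+\eta(\eta-1)t=n-2$, and the $\gamma$-functions are exactly those in \eqref{cn}. Hence
\be
\Res_{J=J_n}\cD=-D_0\,\nu^{1-J_n}\,t^{n-2}\,\pi^{3-n}\,c_n\ .
\ee
Together with \eqref{IcY}, this proves \eqref{goal} for all $n\ge3$.

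\subsection{The three lowest orders}

For $n\le2$ the prefactor is regular. From \eqref{Deps} and \eqref{G},
\be\label{Dlow}
\cD\big|_{J=J_n}=D_0\,\nu^{1-J_n}\,\frac{t^{n-2}}{\ell_n}\ ,\qquad\ell_2=1\ ,\quad\ell_1=\prod_{i=1}^3\gamma(2j_i-1)\ ,\quad\ell_0=\gamma(t)\prod_{i=1}^3\gamma(2j_i-1)\ .
\ee
In each case the pole of $\cY$ comes from the single edge of index $J_n-J$. If $x$ is the coordinate transverse to the corresponding divisor, the integral $\int\mathrm{d}^2x\,|x|^{2(J_n-J)-2}$ contributes $-\pi$ to the residue in $J$. By Section~\ref{sec:convergence}, the integral over the divisor converges if we take $t<0$ for $n=2$, and $t>0$ for $n=0$.

For $n=2$ the transverse coordinate is $x=U$. By \eqref{rho12}, the remaining integral is $I_2$.

For $n=1$ we set $Y_2=Y_1+x$ and $Y_3=Y_1+x\xi$. The integral over $Y_1$ gives $I_1$, while
\be
\int\mathrm{d}^2\xi\ |\xi|^{4j_2-4}\,|1-\xi|^{4j_1-4}=\pi\,\ell_1
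\ee
by \eqref{dirichlet} and $J=2$.

For $n=0$, both sides of \eqref{goal} vanish if \eqref{selection} is saturated. Otherwise we set $Y_i=\xi_i/x$ with $\xi_2-\xi_1-\xi_3=1$. As $x\to0$ we have $\varphi_i(Y_i,1)\sim\varphi_i(1,0)\,|Y_i|^{4j_i-4}$. The remaining integral is therefore $I_0$, see \eqref{I0}, times
\be
\int\delta^2(\xi_2-\xi_1-\xi_3-1)\prod_{i=1}^3\mathrm{d}^2\xi_i\,|\xi_i|^{4j_i-4}=\pi^2\,\frac{\prod_i\gamma(2j_i-1)}{\gamma(1-t)}=\pi^2\,\ell_0\ .
\ee

In all three cases $\Res_{J=J_n}\cY=-\pi^{3-n}\ell_nI_n$. Multiplying by \eqref{Dlow} gives \eqref{goal}, and this completes the proof of the theorem.

\section{Conclusions}\label{sec:conclusions}

We have shown that conformal perturbation theory in the deformed symmetric orbifold \eqref{dual} reproduces the residues of the exact string three-point function at every order, in the untwisted as well as the twisted sectors. This establishes the perturbative form of the matching that was sought in \cite{DEG} and tested to fourth order in \cite{E}. The proof also explains why the agreement holds for all twists at once. On both sides the twists enter only through their total parity, the constant $\tau$, and the three unimodular maps \eqref{unimod}. The double Gamma functions of the worldsheet answer appear in the dual CFT as a Dotsenko--Fateev integral over the poles of the reduced map $p/q$.

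If the twists violate \eqref{selection}, say $w_3\ge w_1+w_2+2$, the worldsheet correlator vanishes, although covering maps exist at sufficiently high order. In this case \eqref{CI} still holds, with different degrees $s_1,s_2$. The substitution $f\to f+c\,z^{w_1}(z-1)^{w_2+1}g$ shifts $a_1$, and preserves the measure, the resultant, $A_2$, $A_3$ and all the $B_i$. The integral therefore contains the scaleless factor $\int\mathrm{d}^2a_1\,|a_1|^{2(j_1-m_1-1)}$. This factor is customarily set to zero, in agreement with the worldsheet. Since it converges nowhere, we have not included this case in the theorem.

Our result does not provide a non-perturbative definition of \eqref{dual}. In particular, $G(1-J)$ has further poles, shifted by integers, which perturbation theory in $\Phi$ does not see. We have also restricted ourselves to scalar primaries and to genus zero.

There are two natural extensions. The linear algebra of Section~\ref{sec:linear} is not specific to three points. Combined with \cite{IKT2,MS}, it should reduce the matching of higher-point functions to a statement about residues of unflowed correlators, although one would then have to control the loci in moduli space where $\tau$ vanishes. It would also be interesting to treat the superstring, for which the perturbative comparison has been studied in \cite{Yu,KMS}.

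\appendix

\section{Complex integrals}\label{app:integrals}

We use two classical formulae. The first follows by iterating the complex beta integral,
\be\label{dirichlet}
\int\delta^2\Big(U-\sum_{a=1}^rb_a\Big)\prod_{a=1}^r\mathrm{d}^2b_a\,|b_a|^{2\sigma_a-2}=\pi^{r-1}\,\frac{\prod_a\gamma(\sigma_a)}{\gamma\big(\sum_a\sigma_a\big)}\ |U|^{2\sum_a\sigma_a-2}\ .
\ee
It converges for $\sigma_a>0$ and $\sum_a\sigma_a<1$. The second is the Dotsenko--Fateev integral \cite{DF,Aomoto},
\begin{multline}\label{DF}
\frac{1}{r!}\int\prod_{a<b}|\lambda_a-\lambda_b|^{4\theta}\prod_{a=1}^r\mathrm{d}^2\lambda_a\,|\lambda_a|^{2\sigma_1-2}\,|1-\lambda_a|^{2\sigma_2-2}\\
=\pi^r\prod_{l=0}^{r-1}\left[\frac{\gamma\big((l+1)\theta\big)}{\gamma(\theta)}\prod_{i=1}^3\gamma(\sigma_i+l\theta)\right]\ ,
\end{multline}
where $\sigma_1+\sigma_2+\sigma_3+2(r-1)\theta=1$. It converges when $\theta$ and all three $\sigma_i$ are positive.

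We also need the following standard facts. Consider a density on a compact complex manifold that is locally a smooth positive function times $\prod_H|L_H|^{2e_H}$, where the $L_H$ are affine linear functions defining hyperplanes $H$. We call $e_H$ the exponent of $H$. An intersection $F$ of hyperplanes is called an edge. It is dense if the hyperplanes through it do not split into two groups that depend on independent sets of coordinates. Its index is
\be
\iota_F=\operatorname{codim}F+\sum_{H\supset F}e_H\ .
\ee
Blowing up the dense edges produces a divisor with normal crossings \cite{STV}. Transverse to the component associated with $F$, the density behaves as $|x|^{2\iota_F-2}\,\mathrm{d}^2x$. The integral therefore converges if $\operatorname{Re}\iota_F>0$ for all dense edges. It continues meromorphically in the exponents \cite{Atiyah}, with poles only where some $\iota_F$ is a non-positive integer. If one index tends to zero while the others stay positive, the integral behaves as $\pi/\iota_F$ times the integral over that component.

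\section{The polynomials \texorpdfstring{$\boldsymbol{X_I}$}{XI} as determinants}\label{app:det}

In this appendix we prove \eqref{XIdet}. The interpretation of the $X_I$ as determinants is due to \cite{IKT1,IKT2}. We include a derivation because we need their exact normalisation and relative signs in the frame $(0,1,\infty)$. Below, $\mathbf{e}_i$ denotes the $i$-th unit vector.

\paragraph{Covers with three branch points.} Let $u$ be a triple with $|u|=2d+1$ and all $u_i\le d$. The corresponding covering map is hypergeometric \cite{LM}. Explicitly,
\be
f=a_1z^{u_1}\,{}_2F_1(u_1-d,\,u_1+u_3-d;\,1+u_1;\,z)\ ,\qquad g={}_2F_1(u_3-d,\,-d;\,1-u_1;\,z)\ ,
\ee
where the second series terminates at degree $d-u_3$. Both polynomials solve the same hypergeometric equation, whose exponents at $z=1$ are $0$ and $u_2$. Hence $f-g$ vanishes to order $u_2$ at $z=1$ as soon as $f(1)=g(1)$. This condition fixes $a_1$ through the Chu--Vandermonde sum. The M\"obius map $z\mapsto1/(1-z)$ permutes the $\zeta_i$ cyclically to first order, and so
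\be\label{acover}
a_i(u)=(-1)^{d+u_{i-1}}\,\frac{d!\,(d-u_{i+1})!\,(d-u_{i-1})!}{(d-u_i)!\,u_i!\,(u_i-1)!}=-\frac{P_{u+\mathbf{e}_i}}{P_{u-\mathbf{e}_i}}\ .
\ee
The moduli in the last equality agree because $H(r+1)=r!\,H(r)$. To check the sign, put $u'=u+\mathbf{e}_i$. Lowering $u'_i$ by two changes $\vartheta$ by $-(-1)^{u'_iu'_{i+1}}$, and thus multiplies the sign in \eqref{Pu} by $(-1)^{\vartheta+u'_iu'_{i+1}}$. Modulo two we have $\vartheta\equiv\frac{|u'|}{2}+\sum_lu'_lu'_{l+1}$ and $u'_i+u'_{i+1}\equiv u'_{i-1}$. The factor is therefore $(-1)^{d+1+u_{i-1}}$, as required.

\paragraph{The coefficients.} For $|u|$ even, let $\hat P_u$ be the determinant of the conditions $f_i=\mathcal{O}(\zeta_i^{u_i})$ on $\cS^2_{|u|/2-1}$. We expand the determinant in \eqref{XIdet} in the $y_i$. The coefficient labelled by $\varepsilon$ has the row $A_i$ if $\varepsilon_i=1$, and the row $-B_i$ if $\varepsilon_i=-1$. A row $A_i$ raises $w_i$ by one. A row $B_i$, together with the first row of $\mathsf{J}$ at $z_i$, forces both $f_i$ and $g_i$ to vanish there. Removing this common zero lowers $w_i$ and $d$ by one, and acts on the other rows by triangular matrices with diagonal entries $\pm1$. The coefficient is therefore $\pm\hat P_{w+\varepsilon}$.

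Consider two coefficients that differ only in $\varepsilon_i$, and call the associated triples $u\pm\mathbf{e}_i$. Suppose that $P_{u\pm\mathbf{e}_i}\neq0$, which is equivalent to $u$ being as in \eqref{acover}. Suppose also that $\hat P_{u-\mathbf{e}_i}\neq0$. The common rows of the two determinants then have a one-dimensional kernel. It is spanned by the covering map for $u$, multiplied by the common zeros. Hence
\be\label{ratio}
\frac{\text{coefficient with }\varepsilon_i=+1}{\text{coefficient with }\varepsilon_i=-1}=-a_i(u)=\frac{P_{u+\mathbf{e}_i}}{P_{u-\mathbf{e}_i}}\ .
\ee

\paragraph{Their moduli.} We show by induction on $|u|$ that $|\hat P_u|=|P_u|$. If some $u_l>|u|/2$, there are more conditions on $f_l$ than it has coefficients, and both sides vanish. If $u$ is a permutation of $(0,r,r)$, both sides equal one. In every other case two of the entries, say $u_2$ and $u_3$, are smaller than $|u|/2$. Then \eqref{ratio}, applied with $I=\{1\}$ to the triple $u-\mathbf{e}_1$, reduces the claim to that for $u-2\mathbf{e}_1$.

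\paragraph{Their signs.} By \eqref{ratio}, eq.~\eqref{XIdet} follows if the $\varepsilon$ with $P_{w+\varepsilon}\neq0$ are connected by single sign flips. This is obvious for $|I|\le1$. For the other cases we take $w_3$ to be the largest twist.

For $|I|=2$, a coefficient vanishes only if $w_3=w_1+w_2$. Then exactly one does, and the other three are connected.

For $|I|=3$ and $w_3=w_1+w_2+1$, the non-zero coefficients are $(+,+,-)$ and its three neighbours. For $|I|=3$ and $w_3<w_1+w_2$, a coefficient vanishes only if $\varepsilon$ has a single plus sign, at a position $l$ with $2w_l=|w|-1$. The remaining ones are connected unless this happens for all three $l$, that is, unless $w=(1,1,1)$. In that case
\be
X_{123}=2-y_1-y_2-y_3+y_1y_2y_3\ ,
\ee
and only the sign of the last term remains to be checked. It is correct because the determinant has to vanish at $y=(1,1,1)$, where $\Gamma(z)=z$ solves all the conditions.

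\end{document}
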